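\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cp}{{\rm Cap}_{\alpha,s}}
\newcommand{\Mp}{M^{\alpha,s}_p}
\newcommand{\Md}{(M^{\alpha,s}_p)'}
\newcommand{\Bq}{B^{\alpha,s}_q}
\newcommand{\Nq}{N^{\alpha,s}_q}
\newcommand{\Nt}{\widetilde{N}^{\alpha,s}_q}
\newcommand{\Nc}{\mathcal{N}^{\alpha,s}_q}
\newcommand{\cb}{\overline{\bf c}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Preduals of Sobolev multiplier type spaces]{An elementary approach to the preduals of Sobolev multiplier type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ooi and Phuc proved that the K\"othe dual of the Sobolev multiplier type space $M^{\alpha,s}_p$, a block space, and three spaces defined by weights are mutually isomorphic preduals of $M^{\alpha,s}_p$. We give a short proof, for the full range of parameters, that needs no nonlinear potential theory. Our weights are powers of Bessel potentials of Rubio de Francia majorants. A single weak Harnack inequality controls both their local $A_1$ constants and their Choquet integrals.
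\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>0$ and $s>1$, and let $G_\alpha$ be the Bessel kernel on $\RR^n$, the positive function of integral one with Fourier transform $(1+|\xi|^2)^{-\alpha/2}$. The Bessel capacity of a set $E\subset\RR^n$ and the Choquet integral of a function $w\geq0$ are
\begin{gather*}
\Cp(E)=\inf\big\{\|f\|_{L^s}^s: f\geq 0,\ G_\alpha*f\geq 1 \text{ on } E\big\},\\
\int w\,dC=\int_0^\infty \Cp(\{w>t\})\,dt.
\end{gather*}
For $p\geq1$, the Sobolev multiplier type space $\Mp$ consists of all $f\in L^p_{\rm loc}(\RR^n)$ with
$$\|f\|_{\Mp}=\sup_K\left(\frac{1}{\Cp(K)}\int_K|f|^p dx\right)^{1/p}<\infty,$$
where $K$ runs over the compact sets of positive capacity. We refer to \cite{MS, MV, OP1} for its role in trace inequalities and nonlinear equations.

The purpose of this paper is to give a simple proof of the description of the preduals of $\Mp$ found by Ooi and Phuc \cite{OP1}. Let $p>1$, and write $q=p/(p-1)$ throughout. Five spaces are involved. The first is the K\"othe dual $\Md$, normed by
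$$\|g\|_{\Md}=\sup\left\{\int|fg|\,dx: \|f\|_{\Mp}\leq 1\right\}.$$
The second is the block space $\Bq$. A \emph{block} is a function $a\in L^q$ that vanishes a.e. outside some bounded set $E$ with $\Cp(E)^{1/p}\|a\|_{L^q}\leq1$, and
$$\|g\|_{\Bq}=\inf\Big\{\sum_j|\lambda_j|: g=\sum_j\lambda_ja_j \text{ a.e., each } a_j \text{ a block}\Big\}.$$

The other three are defined by weights, that is, by nonnegative measurable functions defined outside a set of zero capacity. A weight $w$ is \emph{quasicontinuous} if it becomes continuous after the removal of open sets of arbitrarily small capacity. We denote by $[w]_{A_1^{\rm loc}}$ the least $c$ such that
$${\bf M}^{\rm loc}w(x):=\sup_{0<r\leq1}\fint_{B_r(x)}w\,dy\leq c\,w(x)\quad\text{for a.e. } x,$$
and by $\mathcal{L}^1(C)$ the K\"othe dual of $M^{\alpha,s}_1$. Given a constant $\cb\geq1$, put
\begin{align*}
\widetilde{W}&=\big\{w: \textstyle\int w\,dC\leq1\big\},\\
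W&=\big\{w\in\widetilde{W}: w \text{ is quasicontinuous and } [w]_{A_1^{\rm loc}}\leq\cb\big\},\\
\mathcal{W}&=\big\{w: \|w\|_{\mathcal{L}^1(C)}\leq1 \text{ and } [w]_{A_1^{\rm loc}}\leq\cb\big\}.
\end{align*}
The spaces $\Nt$, $\Nq$, and $\Nc$ consist of the measurable functions $g$ for which
$$\inf_w\left(\int|g|^qw^{1-q}dx\right)^{1/q}$$
is finite, with $w$ ranging over $\widetilde{W}$, $W$, and $\mathcal{W}$, respectively. This infimum is the quasinorm of $g$. The integrand is read as $0$ where $g=0$, and as $\infty$ where $g\neq0$ and $w=0$.

The following statement collects Theorems 1.2--1.4 and 1.6--1.8 of \cite{OP1}, where $\cb$ is an unspecified constant depending on $n,\alpha$, and $s$.

\begin{theorem}[Ooi--Phuc]\label{main}
Let $p>1$, $\alpha>0$, $s>1$, and $\alpha s\leq n$. There is a constant ${\bf c}_0={\bf c}_0(n,\alpha,s)$ such that the following hold for every $\cb\geq{\bf c}_0$.

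{\rm (i)} The five spaces contain the same functions, and
$$\Nc\approx\Nq\approx\Md\approx\Nt\approx\Bq.$$

{\rm (ii)} Under the pairing $\int fg\,dx$, the dual of each of them is $\Mp$, with equivalent norms. The norms are equal for $\Md$, $\Bq$, and $\Nt$.

{\rm (iii)} If $w$ ranges over any one of $\widetilde{W}$, $W$, $\mathcal{W}$, then
$$\|f\|_{\Mp}\simeq\sup_w\left(\int|f|^pw\,dx\right)^{1/p},$$
with equality in the case of $\widetilde{W}$.

{\rm (iv)} $\Md$, $\Bq$, and $\Nc$ are Banach function spaces. If $\Cp$ is strongly subadditive, then so are $\Nq$ and $\Nt$, and $\Md=\Nt=\Bq$.
\end{theorem}

The terms used in (iv) are recalled in Section \ref{Pre}. The theorem is modeled on results for Morrey spaces in \cite{AX, BRV}.

The main difficulty is to produce enough weights in $W$. In \cite{OP1}, as in the earlier homogeneous theory (see \cite{MS, MV}), they are powers of the nonlinear potentials $G_\alpha*(G_\alpha*\mu)^{1/(s-1)}$ of capacitary measures. Their $A_1^{\rm loc}$ property is obtained from pointwise estimates of Wolff type, with several cases according to the size of $s$. Their Choquet integrals are controlled by the boundedness principle and a level set estimate of Adams and Meyers. The five spaces are then identified with the help of the capacitary strong type inequality, the quasiadditivity of capacity, the completeness and duality theory of the Choquet space $L^1(C)$, Koml\'os's theorem, and Luxemburg's theorems on associate spaces.

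Related majorants and maximal inequalities for Choquet integrals were later obtained in \cite{OP2}, which builds on \cite{OP1} and \cite{MV}; see also \cite{OP3}. The Lorentz space extension \cite{Ooi} takes its weights from \cite{OP1}. A second approach to $\Md\approx\Nt\approx\Nq$, presented mainly for Riesz potentials, appears in \cite{OP4}. The tools of that paper include the capacitary strong type inequality, the dual of $L^1(C)$, an ``integration by parts'' inequality for potentials, the Maz'ya--Verbitsky theorem \cite{MV}, and again Luxemburg's theorems. It also treats a wider scale of spaces and gives an explicit value of $\cb$. We do not pursue these two refinements of \cite{OP1}.

None of the results just listed is assumed here. Apart from basic measure theory and the size of $G_\alpha$, the proof of (i)--(iii) uses only the Hardy--Littlewood maximal theorem, the inequalities of H\"older, Minkowski, and Young, the duality of $L^q$, and the Hahn--Banach theorem. It has two independent ingredients. The first supplies the weights.

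\begin{theorem}\label{majorant}
Let $0<\alpha<n$ and $s>1$. For every nonnegative $f\in L^s(\RR^n)$ there is a quasicontinuous weight $w$ such that
$$w\geq(G_\alpha*f)^s \text{ on } \RR^n,\qquad [w]_{A_1^{\rm loc}}\leq{\bf c}_0,\qquad \int w\,dC\leq C_0\|f\|_{L^s}^s,$$
where ${\bf c}_0$ and $C_0$ depend only on $n,\alpha$, and $s$.
\end{theorem}

The idea is to regularize an arbitrary test function instead of analyzing the extremal one. We enlarge $f$ to a function $F$ of comparable norm such that $F^\sigma$ is an $A_1$ weight for some $\sigma$ slightly below $s$, and take
$$w=(G_\alpha*F)^s.$$
By Young's inequality, $G_\alpha*F$ satisfies a weak Harnack inequality with exponent $s$, which is the $A_1^{\rm loc}$ condition for $w$. The same inequality shows that $F$, cut off to the set where $G_\alpha*F\simeq t$, is essentially a test function for the capacity of $\{G_\alpha*F>2t\}$. Integration in $t$ then bounds the Choquet integral. Thus the capacitary strong type inequality of Maz'ya, Adams, Dahlberg, and Hansson (see \cite[Chapter 7]{AH}) is reproved along the way.

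The second ingredient is purely functional analytic.

\begin{theorem}\label{block}
Let $p>1$, $\alpha>0$, and $s>1$. Then $\Bq=\Md$, and the dual of this space is $\Mp$, with equality of norms in both statements.
\end{theorem}

In \cite{OP1} the isometry $\Bq=\Md$ is obtained for strongly subadditive capacities, by way of the weighted spaces. Proving it first reduces Theorem \ref{main}(i) to the single embedding $\Bq\hookrightarrow\Nq$, which follows quickly from Theorem \ref{majorant}.

Several devices below are borrowed. Lemma \ref{RdF} is the iteration of Rubio de Francia \cite{RdF}. The splitting of a potential into near and far parts is classical, and the strategy of building one test function for each level set goes back to Maz'ya. The representation step in Lemma \ref{Riesz} is the usual one for block spaces \cite{BRV, OP1}. Lemma \ref{order} is a direct form of the $p$-convexity argument in \cite{KV, OP1, Ooi}. The uses of Minkowski's inequality and of convexity in Section \ref{Final} have counterparts in \cite{KV} and \cite[Sections 5 and 6]{OP1}. To our knowledge, what is new is the choice of $w$, its treatment in Lemmas \ref{Harnack} and \ref{strong}, and the resulting arrangement of the proof. The changes needed for Riesz capacities are given in Section \ref{homo}.

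\vspace{.2in}
\noindent{\bf Notation.} Functions are real valued. We write $a\lesssim b$ if $a\leq cb$ for a constant $c=c(n,\alpha,s)$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Between spaces, $\approx$ indicates equivalent quasinorms and $=$ indicates equal ones.

\section{Preliminaries}\label{Pre}

\subsection{Bessel potentials}
Let $0<\alpha<n$. We use the standard estimates \cite[Section 1.2.4]{AH}
\begin{gather}
G_\alpha(x)\simeq|x|^{\alpha-n}\quad\text{if } |x|\leq4,\label{G1}\\
G_\alpha(x)\lesssim G_\alpha(x+y)\quad\text{if } |x|\geq2,\ |y|\leq1.\label{G2}
\end{gather}
They imply that
\begin{equation}\label{G3}
G_\alpha(y-z)\simeq G_\alpha(x-z)\quad\text{if } |y-x|<r\leq1 \text{ and } |z-x|\geq2r.
\end{equation}
Indeed, if $|z-x|\leq3$, then $|z-y|\simeq|z-x|$ and $|z-y|\leq4$, so \eqref{G1} applies. Otherwise both distances are at least $2$, and \eqref{G2} applies in both directions.

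We also recall why $G_\alpha*F$ is quasicontinuous for $0\leq F\in L^s$. Choose $\varphi_j\in C_c(\RR^n)$ with $\|F-\varphi_j\|_{L^s}\leq4^{-j}$, and let $h=\sum_{j\geq1}2^j|F-\varphi_j|$, so that $\|h\|_{L^s}\leq1$. For $t>0$, the set $\{G_\alpha*h>t\}$ is open by Fatou's lemma and has capacity at most $t^{-s}$. Outside it, the continuous functions $G_\alpha*\varphi_j$ differ from $G_\alpha*F$ by at most $2^{-j}t$.

\subsection{Capacities and weights}
Bounded sets have finite capacity, as one sees by testing with multiples of $\chi_{B_1(0)}$. Since $\|G_\alpha*f\|_{L^s}\leq\|f\|_{L^s}$, we have
\begin{equation}\label{leb}
|E|\leq\Cp(E),\qquad\text{and hence}\qquad\|1\|_{\Mp}\leq1.
\end{equation}
By the inner regularity of Lebesgue measure, for $p\geq1$ and measurable $E$,
\begin{equation}\label{sets}
\int_E|f|^pdx\leq\|f\|_{\Mp}^p\,\Cp(E).
\end{equation}
Taking $p=1$ and $E=\{w>t\}$ and integrating in $t$, we get $\|w\|_{\mathcal{L}^1(C)}\leq\int w\,dC$. Therefore $W\subset\widetilde{W}\cap\mathcal{W}$. Since $\||f|^p\|_{M^{\alpha,s}_1}=\|f\|^p_{\Mp}$, it also follows that
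\begin{equation}\label{easy}
\int|f|^pw\,dx\leq\|f\|_{\Mp}^p\qquad\text{for all } w\in\widetilde{W}\cup\mathcal{W}.
\end{equation}
In particular, all these weights are integrable.

\subsection{Banach function spaces}
The following notions are needed only for Theorem \ref{main}(iv). A space $X$ of measurable functions is a \emph{Banach function space} if $\|g\|_X=\||g|\|_X$ and:

(P1) $\|\cdot\|_X$ is a norm, functions equal a.e. being identified;

(P2) $0\leq g_k\uparrow g$ a.e. implies $\|g_k\|_X\uparrow\|g\|_X$, where $\|g\|_X=\infty$ if $g\notin X$;

(P3) $\chi_E\in X$ for every bounded measurable set $E$;

(P4) restriction to any such $E$ is bounded from $X$ to $L^1(E)$.

The capacity is \emph{strongly subadditive} if, for all sets $E_1$ and $E_2$,
$$\Cp(E_1\cup E_2)+\Cp(E_1\cap E_2)\leq\Cp(E_1)+\Cp(E_2).$$
In that case Choquet's theorem \cite{Cho, Den} states that
\begin{equation}\label{Choquet}
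\int(w_1+w_2)\,dC\leq\int w_1\,dC+\int w_2\,dC\qquad\text{for all } w_1,w_2\geq0.
\end{equation}

\section{Proof of Theorem \ref{majorant}}

In this section $0<\alpha<n$ and $0\leq f\in L^s$. Fix $\sigma=\sigma(n,\alpha,s)\in(1,s)$ so close to $s$ that
\begin{equation}\label{sigma}
\frac1\sigma-\frac1s<\frac\alpha n.
\end{equation}

\begin{lemma}\label{RdF}
There is a function $F\geq f$ with $\|F\|_{L^s}\leq2\|f\|_{L^s}$ such that
\begin{equation}\label{A1}
\fint_BF\,dx\leq\left(\fint_BF^\sigma dx\right)^{1/\sigma}\lesssim\essinf_BF\qquad\text{for every ball } B.
\end{equation}
\end{lemma}

\begin{proof}
Let ${\bf M}$ be the uncentered Hardy--Littlewood maximal operator, and let $m$ be its norm on $L^{s/\sigma}$. Define $F$ by
$$F^\sigma=\sum_{k=0}^\infty(2m)^{-k}\,{\bf M}^k(f^\sigma),$$
where ${\bf M}^0$ is the identity. Then $F\geq f$, $\|F^\sigma\|_{L^{s/\sigma}}\leq2\|f^\sigma\|_{L^{s/\sigma}}$, and ${\bf M}(F^\sigma)\leq2mF^\sigma$. The last bound and H\"older's inequality give \eqref{A1}.
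\end{proof}

For this $F$, set
$$u=G_\alpha*F,\qquad T(x,r)=\int_{|z-x|\geq2r}G_\alpha(x-z)F(z)\,dz.$$
The next lemma is the weak Harnack inequality mentioned in the introduction.

\begin{lemma}\label{Harnack}
There is a constant $A=A(n,\alpha,s)\geq1$ such that, for all $x\in\RR^n$ and $0<r\leq1$,
$$\frac1A\left(\fint_{B_r(x)}u^s\,dy\right)^{1/s}\leq T(x,r)\leq A\inf_{B_r(x)}u.$$
\end{lemma}

\begin{proof}
Write $u=u_1+u_2$, where $u_1$ and $u_2$ are the potentials of $F\chi_{B_{2r}(x)}$ and $F\chi_{\RR^n\setminus B_{2r}(x)}$. By \eqref{G3}, $u_2\simeq T(x,r)$ on $B_r(x)$. This proves the second inequality and leaves only $u_1$ to be estimated.

On $B_r(x)$ we have $u_1=(G_\alpha\chi_{B_{3r}(0)})*(F\chi_{B_{2r}(x)})$. Define $\tau>1$ by $1/\tau=1+1/s-1/\sigma$. Then $(n-\alpha)\tau<n$ by \eqref{sigma}, so \eqref{G1} gives
$$\|G_\alpha\chi_{B_{3r}(0)}\|_{L^\tau}\lesssim r^{\alpha-n+n/\tau}=r^{\alpha+n/s-n/\sigma}.$$
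Using Young's inequality, then \eqref{A1}, and then \eqref{G1} on the annulus $\{2r\leq|z-x|<3r\}$, we obtain
\[
\left(\fint_{B_r(x)}u_1^s\,dy\right)^{1/s}\lesssim r^\alpha\left(\fint_{B_{3r}(x)}F^\sigma dz\right)^{1/\sigma}\lesssim r^\alpha\essinf_{B_{3r}(x)}F\lesssim T(x,r).\qedhere
\]
\end{proof}

\begin{lemma}\label{strong}
We have $\int u^s\,dC\lesssim\|F\|_{L^s}^s$.
\end{lemma}

\begin{proof}
For $t>0$, let $U_t=\{u\geq t/A\}$ and $S_t=\{t/A\leq u\leq4At\}$. We claim that
\begin{equation}\label{test}
G_\alpha*(F\chi_{S_t}+t\chi_{U_t})(x)\gtrsim t\qquad\text{whenever } u(x)>2t.
\end{equation}

If $T(x,1)\geq t$, then $B_1(x)\subset U_t$ by Lemma \ref{Harnack}, and \eqref{test} follows.

Suppose that $T(x,1)<t$. Since $u\in L^s$, Lemma \ref{Harnack} shows that $T(x,\cdot)$ is finite on $(0,1]$. It is therefore continuous there. It is also nonincreasing and tends to $u(x)>2t$ as $r\to0$. Hence there are radii $0<r_1<r_2<1$ with
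$$T(x,r_1)=2t,\qquad T(x,r_2)=t.$$
Let $r\in[r_1,r_2]$. By Lemma \ref{Harnack}, $u\geq t/A$ on $B_r(x)$ and the mean of $u$ over $B_r(x)$ is at most $2At$. By Chebyshev's inequality, $S_t$ occupies at least half of $B_r(x)$. Thus \eqref{A1} gives
$$\int_{B_{4r}(x)}F\,dz\lesssim r^n\essinf_{B_{4r}(x)}F\lesssim\int_{B_r(x)\cap S_t}F\,dz.$$
Now let $r$ run over those numbers $r_1,2r_1,4r_1,\dots$ that do not exceed $r_2$. The annuli $\{2r\leq|z-x|<4r\}$ cover $\{2r_1\leq|z-x|<2r_2\}$. So, by \eqref{G1},
\begin{align*}
t&=T(x,r_1)-T(x,r_2)\lesssim\sum_rr^{\alpha-n}\int_{B_{4r}(x)}F\,dz\lesssim\sum_rr^{\alpha-n}\int_{B_r(x)\cap S_t}F\,dz\\
&\lesssim\int_{B_1(x)\cap S_t}|x-z|^{\alpha-n}F(z)\,dz\lesssim G_\alpha*(F\chi_{S_t})(x).
\end{align*}
In passing to the second line we summed the geometric series over $r>|x-z|$. This proves \eqref{test}.

By \eqref{test} and the definition of capacity,
$$\Cp(\{u>2t\})\lesssim t^{-s}\int_{S_t}F^sdz+|U_t|.$$
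A point $z$ lies in $S_t$ exactly when $u(z)/(4A)\leq t\leq Au(z)$. Fubini's theorem therefore yields
$$\int u^sdC=s2^s\int_0^\infty\Cp(\{u>2t\})\,t^{s-1}dt\lesssim\log(4A^2)\|F\|_{L^s}^s+A^s\|u\|_{L^s}^s.$$
As $\|u\|_{L^s}\leq\|F\|_{L^s}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{majorant}]
The weight $w=u^s$ is quasicontinuous and dominates $(G_\alpha*f)^s$. Since $T(x,r)\leq u(x)$, Lemma \ref{Harnack} gives ${\bf M}^{\rm loc}w\leq A^sw$, so we may take ${\bf c}_0=A^s$. Lemmas \ref{strong} and \ref{RdF} give $\int w\,dC\lesssim\|f\|_{L^s}^s$.
\end{proof}

\section{Proof of Theorem \ref{block}}

We begin with some direct consequences of the definitions. The set $E$ attached to a block $a$ may be replaced by $E\cap\{a\neq0\}$. So we always take it to be measurable, and if $a$ is nonzero then $0<\Cp(E)<\infty$ by \eqref{leb}. By \eqref{sets} and H\"older's inequality, together with its case of equality, every $f\in L^p_{\rm loc}$ satisfies
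\begin{equation}\label{norming}
\|f\|_{\Mp}=\sup_{a\text{ a block}}\int|fa|\,dx=\sup_{a\text{ a block}}\left|\int fa\,dx\right|.
\end{equation}
It follows from \eqref{leb} and \eqref{norming} that
\begin{equation}\label{trivial}
\|g\|_{L^1}\leq\|g\|_{\Md}\leq\|g\|_{\Bq}.
\end{equation}
In particular, a series of blocks with summable coefficients converges absolutely a.e. Such series can thus be merged, and $\|\cdot\|_{\Bq}$ is countably subadditive.

Let $L^q_c$ be the space of $L^q$ functions with bounded support. If $g\in L^q_c$ vanishes outside a ball $B$, then it is a multiple of a block, and
\begin{equation}\label{single}
\|g\|_{\Bq}\leq\Cp(B)^{1/p}\|g\|_{L^q}.
\end{equation}

\begin{lemma}\label{Riesz}
Every linear functional $L$ on $L^q_c$ with $|L(g)|\leq\|g\|_{\Bq}$ has the form $L(g)=\int fg\,dx$ with $\|f\|_{\Mp}\leq1$. Consequently, $\|g\|_{\Bq}=\|g\|_{\Md}$ for all $g\in L^q_c$.
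\end{lemma}

\begin{proof}
By \eqref{single}, $L$ is bounded on $L^q(B)$ for each ball $B$, so it is represented by some $f\in L^p_{\rm loc}$. By \eqref{norming}, $\|f\|_{\Mp}\leq1$. Given $g\in L^q_c$, the Hahn--Banach theorem provides such an $L$ with $L(g)=\|g\|_{\Bq}$. Hence $\|g\|_{\Bq}\leq\|g\|_{\Md}$, and \eqref{trivial} gives equality.
\end{proof}

\begin{lemma}\label{order}
If $0\leq g_k\uparrow g$ a.e. and $g\in\Md$, then $\|g-g_k\|_{\Md}\to0$.
\end{lemma}

\begin{proof}
These norms are nonincreasing. Suppose that all of them exceed some $\epsilon>0$. By monotone convergence, we can choose successively indices $k_1<k_2<\cdots$ and functions $f_j\geq0$ with $\|f_j\|_{\Mp}\leq1$ and
$$\int f_j\,(g_{k_{j+1}}-g_{k_j})\,dx>\epsilon.$$
Let $f=\max\{f_1,\dots,f_m\}$. Since $f^p\leq f_1^p+\dots+f_m^p$, we have $\|f\|_{\Mp}\leq m^{1/p}$. Summing over $j\leq m$ gives
$$m\epsilon\leq\int fg\,dx\leq m^{1/p}\|g\|_{\Md},$$
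which is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
Let $g\in\Md$ and $g_k=g\chi_{B_k(0)\cap\{|g|\leq k\}}\in L^q_c$. Since $|g-g_k|=|g|-|g_k|$, Lemma \ref{order} shows that $g_k\to g$ in $\Md$. Given $\epsilon>0$, pass to a subsequence with $\sum_k\|g_{k+1}-g_k\|_{\Md}<\epsilon$. As $g=g_1+\sum_k(g_{k+1}-g_k)$ a.e., countable subadditivity and Lemma \ref{Riesz} give
$$\|g\|_{\Bq}\leq\|g_1\|_{\Md}+\epsilon\leq\|g\|_{\Md}+\epsilon.$$
With \eqref{trivial}, this proves that $\Bq=\Md$. We have also shown that $L^q_c$ is dense in this space.

Each $f\in\Mp$ defines a bounded functional on $\Md$, whose norm is exactly $\|f\|_{\Mp}$ by \eqref{norming}. By Lemma \ref{Riesz} and density, every bounded functional arises in this way.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Final}

The hypotheses of Theorem \ref{main} imply that $\alpha<n$. Let ${\bf c}_0$ and $C_0$ be as in Theorem \ref{majorant}, and let $\cb\geq{\bf c}_0$. We use that theorem in the following form.

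\begin{lemma}\label{sum}
Let $\lambda_j>0$ with $\sum_j\lambda_j=1$, and let $E_j$ be sets with $0<\Cp(E_j)<\infty$. Then there is $w\in W$ such that
$$v:=\sum_j\frac{\lambda_j\,\chi_{E_j}}{\Cp(E_j)}\leq2C_0\,w.$$
\end{lemma}

\begin{proof}
By the definition of capacity, there are $f_j\geq0$ with $\|f_j\|_{L^s}^s\leq2\lambda_j$ and $(G_\alpha*f_j)^s\geq\lambda_j/\Cp(E_j)$ on $E_j$. Let $f=(\sum_jf_j^s)^{1/s}$. Then $\|f\|_{L^s}^s\leq2$, and Minkowski's integral inequality in $\ell^s$ gives
$$v\leq\sum_j(G_\alpha*f_j)^s\leq(G_\alpha*f)^s.$$
Apply Theorem \ref{majorant} to $f$ and divide the resulting weight by $2C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ denote any of $\Nt$, $\Nq$, $\Nc$.

(i) By Theorem \ref{block}, it suffices to show that
\begin{equation}\label{cycle}
\|g\|_{\Md}\leq\|g\|_X\leq\|g\|_{\Nq}\leq(2C_0)^{1/p}\|g\|_{\Bq}.
\end{equation}
The first inequality follows from \eqref{easy} and
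$$\int|fg|\,dx\leq\left(\int|f|^pw\,dx\right)^{1/p}\left(\int|g|^qw^{1-q}dx\right)^{1/q}.$$
The second holds because $W\subset\widetilde{W}\cap\mathcal{W}$. For the third, let $g=\sum_j\lambda_ja_j$, where the $a_j$ are nonzero blocks attached to sets $E_j$. After changing signs and scaling, we may assume that $\lambda_j>0$ and $\sum_j\lambda_j=1$. Take $v$ and $w$ from Lemma \ref{sum}. H\"older's inequality for sums gives
$$|g|\leq v^{1/p}h\leq(2C_0w)^{1/p}h,\qquad\text{where } h^q=\sum_j\lambda_j\,\Cp(E_j)^{q/p}|a_j|^q.$$
By the definition of a block, $\|h\|_{L^q}\leq1$. Since $q/p=q-1$, we get $\int|g|^qw^{1-q}dx\leq(2C_0)^{q/p}$, and \eqref{cycle} is proved.

(ii) In view of (i) and Theorem \ref{block}, only the equality of norms for $\Nt$ remains. By \eqref{cycle}, the functional that $f$ defines on $\Nt$ has norm at most $\|f\|_{\Mp}$. If a nonzero block $a$ is attached to $E$, then the weight $\chi_E/\Cp(E)\in\widetilde{W}$ shows that
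\begin{equation}\label{blocknorm}
\|a\|_{\Nt}\leq1.
\end{equation}
So \eqref{norming} gives the reverse inequality.

(iii) By \eqref{easy}, each supremum is at most $\|f\|_{\Mp}$. Conversely, let $K$ be a compact set of positive capacity. The weight $\chi_K/\Cp(K)$ belongs to $\widetilde{W}$, and by Lemma \ref{sum} it is at most $2C_0w$ for some $w\in W\subset\mathcal{W}$. Integrate it against $|f|^p$ and take the supremum over $K$.

(iv) The space $\Md=\Bq$ satisfies (P1)--(P4) by monotone convergence, \eqref{trivial}, and \eqref{single}. By (i), $X$ inherits (P3) and (P4).

Suppose that the class of weights defining $X$ is convex. The function $(y,t)\mapsto|y|^qt^{1-q}$ is convex on $\RR\times[0,\infty)$, so the set $\{g:\|g\|_X<1\}$ is convex. Together with \eqref{cycle}, this gives (P1). To check (P2), let $0\leq g_k\uparrow g$, and note that $\|g_k\|_X$ is nondecreasing. If $g\in\Md$, then $\|g-g_k\|_X\to0$ by Lemma \ref{order} and (i), so $\|g_k\|_X\to\|g\|_X$. Otherwise $\|g_k\|_X\geq\|g_k\|_{\Md}\to\infty$. Thus $X$ is a Banach function space.

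The class $\mathcal{W}$ is always convex, because $\|\cdot\|_{\mathcal{L}^1(C)}$ and ${\bf M}^{\rm loc}$ are sublinear. If $\Cp$ is strongly subadditive, then $\widetilde{W}$ and $W$ are convex as well, by \eqref{Choquet}. In that case $\|\cdot\|_{\Nt}$ is a norm. A series of blocks with summable coefficients converges in $\Bq$, hence in $\Nt$, and so \eqref{blocknorm} yields $\|g\|_{\Nt}\leq\|g\|_{\Bq}$. By \eqref{cycle} and Theorem \ref{block}, $\Md=\Nt=\Bq$.
\end{proof}

\section{The homogeneous case}\label{homo}

Let $\alpha s<n$. In all definitions, replace $G_\alpha$ by the Riesz kernel $I_\alpha(x)=\gamma(n,\alpha)|x|^{\alpha-n}$ and $\Cp$ by the corresponding capacity ${\rm cap}_{\alpha,s}$. Also replace $A_1^{\rm loc}$ by $A_1$, that is, allow all radii in the maximal function. This gives the spaces of \cite[Section 9]{OP1}.

\begin{theorem}
For $\alpha s<n$, Theorems \ref{main}, \ref{majorant}, and \ref{block} remain true after these replacements.
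\end{theorem}

\begin{proof}
Estimates \eqref{G1} and \eqref{G3} now hold at all scales, so Lemma \ref{Harnack} holds for all $r>0$. The integrability of the kernel was used only in Lemma \ref{strong} and in \eqref{leb}. In its place, H\"older's inequality gives
\begin{equation}\label{tail}
T(x,r)\lesssim r^{\alpha-n/s}\|F\|_{L^s}.
\end{equation}

By \eqref{tail}, $T(x,r)$ is finite and tends to $0$ as $r\to\infty$. Hence, in the proof of Lemma \ref{strong}, radii $0<r_1<r_2<\infty$ exist whenever $u(x)>2t$. The same computation, with $\RR^n$ in place of $B_1(x)$, gives \eqref{test} without the term $t\chi_{U_t}$. The norm $\|u\|_{L^s}$ then does not appear, and Theorem \ref{majorant} follows.

Next, if $I_\alpha*f\geq1$ on a measurable set $E$, then Lemma \ref{Harnack} and \eqref{tail} give $|E\cap B_R(0)|\leq\int_{B_R(0)}u^sdx\lesssim R^{\alpha s}\|f\|_{L^s}^s$. So \eqref{leb} is replaced by
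$$|E\cap B_R(0)|\lesssim R^{\alpha s}\,{\rm cap}_{\alpha,s}(E),\qquad R>0.$$
Thus sets of zero capacity are Lebesgue null, and characteristic functions of balls belong to the multiplier space. Consequently the weights are locally integrable, and the first inequality in \eqref{trivial} becomes a continuous embedding into $L^1_{\rm loc}$. This is enough for the a.e. absolute convergence of block series and for (P1) and (P4). The rest of the argument is unchanged.
\end{proof}

\begin{thebibliography}{xxxxxx}

\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, {\it Function Spaces and Potential Theory}, Springer-Verlag, Berlin, 1996.

\bibitem[AX]{AX} D. R. Adams and J. Xiao, {\it Morrey spaces in harmonic analysis}, Ark. Mat. {\bf 50} (2012), 201--230.

\bibitem[BRV]{BRV} O. Blasco, A. Ruiz, and L. Vega, {\it Non-interpolation in Morrey-Campanato and block spaces}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 28} (1999), 31--40.

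\bibitem[Cho]{Cho} G. Choquet, {\it Theory of capacities}, Ann. Inst. Fourier (Grenoble) {\bf 5} (1953--1954), 131--295.

\bibitem[Den]{Den} D. Denneberg, {\it Non-additive Measure and Integral}, Kluwer, Dordrecht, 1994.

\bibitem[KV]{KV} N. J. Kalton and I. E. Verbitsky, {\it Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. {\bf 351} (1999), 3441--3497.

\bibitem[MS]{MS} V. G. Maz'ya and T. O. Shaposhnikova, {\it Theory of Multipliers in Spaces of Differentiable Functions}, Pitman, 1985.

\bibitem[MV]{MV} V. G. Maz'ya and I. E. Verbitsky, {\it Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. {\bf 33} (1995), 81--115.

\bibitem[Ooi]{Ooi} K. H. Ooi, {\it Characterizations of Lorentz type Sobolev multiplier spaces and their preduals}, arXiv:2601.12206 (2026).

\bibitem[OP1]{OP1} K. H. Ooi and N. C. Phuc, {\it Characterizations of predual spaces to a class of Sobolev multiplier type spaces}, J. Funct. Anal. {\bf 282} (2022), 109348. Numbering refers to arXiv:2005.04349.

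\bibitem[OP2]{OP2} K. H. Ooi and N. C. Phuc, {\it On a capacitary strong type inequality and related capacitary estimates}, Rev. Mat. Iberoam. {\bf 38} (2022), 589--599.

\bibitem[OP3]{OP3} K. H. Ooi and N. C. Phuc, {\it The Hardy-Littlewood maximal function, Choquet integrals, and embeddings of Sobolev type}, Math. Ann. {\bf 382} (2022), 1865--1879.

\bibitem[OP4]{OP4} K. H. Ooi and N. C. Phuc, {\it Some capacitary strong type inequalities and related function spaces}, arXiv:2510.08982 (2025).

\bibitem[RdF]{RdF} J. L. Rubio de Francia, {\it Factorization theory and $A_p$ weights}, Amer. J. Math. {\bf 106} (1984), 533--547.

\end{thebibliography}
\end{document}
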